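\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,longtable}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\Haus}{\mathcal H^h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The super-Brownian exit measure is a Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the exit measure of super-Brownian motion from a bounded $C^2$ domain of $\R^d$, $d\ge3$, is a constant multiple of a Hausdorff measure restricted to its closed support. We identify both the gauge and the constant. The constant is $1/8$ in the critical dimension three. In higher dimensions it is given by the extremal parameter of a semilinear problem in the half-space.
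\end{abstract}

\section{Introduction}

This paper determines the exact size of the set through which super-Brownian motion leaves a smooth domain. The mass that leaves is recorded by the exit measure, which was introduced by Dynkin \cite{Dyn91} and constructed from the Brownian snake by Le Gall \cite{LG95,LG99a}. For the equation $\Delta u=u^2$ it plays the part that the exit point of Brownian motion plays for harmonic functions.

The other two basic random measures attached to super-Brownian motion are its state at a fixed time and its total occupation measure. Whenever they are singular, both are known to be Hausdorff measures on their supports. For the first this is due to Perkins \cite{Per89} and Dawson and Perkins \cite{DP91} when $d\ge3$, and to Le Gall and Perkins \cite{LP95} in the critical dimension $d=2$. For the second it is due to Dawson, Iscoe and Perkins \cite{DIP89} and Le Gall \cite{LG99b}. Less is known about the exit measure. Abraham and Le Gall \cite{AL94} proved that it has a density when $d=2$, estimated the probability that it charges a small ball, and deduced that its support has dimension $2$ when $d\ge3$. Abraham and Delmas \cite{AD02} obtained the dimension for stable branching. To our knowledge, the exact Hausdorff gauge has remained open in every dimension $d\ge 3$.

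Throughout, $D\subset\R^d$ is a bounded domain with $C^2$ boundary, $d\ge3$, and $x\in D$. We write $\N_x$ for the excursion measure of the Brownian snake started at $x$, with the usual normalisation, for which the branching mechanism is $2u^2$. The exit measure from $D$ is denoted by $Z$ and its closed support by $S$ (see Section~\ref{sec:prereq}). For small $r>0$ we set
\[
h(r)=\begin{cases} r^2\log(1/r)\log\log\log(1/r)&\text{if }d=3,\\ r^2\log\log(1/r)&\text{if }d\ge4.\end{cases}
\]
The Hausdorff measure $\Haus$ is defined from the sums $\sum_i h(\diam U_i)$, with no normalising factor. We begin with the critical dimension.

\begin{theorem}\label{thm:three}
Let $d=3$. Then, $\N_x$-almost everywhere, for every Borel set $A\subset\partial D$,
\[
Z(A)=\tfrac18\,\Haus(A\cap S).
\]
\end{theorem}

The constant comes from a limit law: seen from a $Z$-typical point, the mass of a ball of radius $r$, divided by $\frac12r^2\log(1/r)$, is asymptotically a Gamma variable of shape $2$. See Lemma~\ref{lem:gamma}.

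\bigskip

In higher dimensions the constant is the solution of a nonlinear problem. Let $\HH=\{z\in\R^d:z_d>0\}$ and let $\BB$ be the closed unit ball of $\partial\HH=\R^{d-1}$. Define $\lambda_d$ as the supremum of those $\lambda\ge0$ for which
\begin{equation}\label{eq:extremal}
-\Delta u=4u^2\ \text{ in }\HH,\qquad u=\lambda\one_{\BB}\ \text{ almost everywhere on }\partial\HH
\end{equation}
has a bounded non-negative solution.

\begin{theorem}\label{thm:high}
Let $d\ge4$. Then $0<\lambda_d<\infty$ and, $\N_x$-almost everywhere, for every Borel set $A\subset\partial D$,
\[
Z(A)=\frac1{4\lambda_d}\,\Haus(A\cap S).
\]
\end{theorem}

We write $c_3=1/8$ and $c_d=1/(4\lambda_d)$ for $d\ge4$. These constants do not depend on the domain. The proofs also give a law of the iterated logarithm: $\limsup_{r\to0}Z(B(y,r))/h(r)=4c_d$ for $Z$-almost every $y$.

\bigskip

Both theorems pass to the superprocess, and show that its exit measure can be recovered from its support.

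\begin{corollary}\label{cor:sbm}
Let $X^D$ be the exit measure of super-Brownian motion with branching mechanism $2u^2$, started from a finite measure with compact support in $D$. Almost surely, $X^D=c_d\,\Haus(\,\cdot\cap\supp X^D)$.
\end{corollary}

The overall scheme is the classical one of \cite{RT61,Tay64}, used for super-Brownian motion in \cite{LP95,LG99b}: one finds the upper density at typical points, and then covers the exceptional points of the support. Our main task is to get the exact exponential rate of the tail of the local mass, although the boundary is curved and there is no exact scaling. We do this through moments, whose use in a critical dimension follows \cite{LG99b,LM06}. For $d\ge4$ we also use a concave change of unknown from \cite{BCMR96,BC98} and the rearrangement inequality of \cite{BLL74}.

\section{Prerequisites on kernels and exit measures}\label{sec:prereq}

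Balls are closed. When a point $y\in\partial D$ is fixed, we use orthonormal coordinates in which $y=0$ and the inner normal is $e_d$, and we write $B_r=B(y,r)$. Constants $c,C$ may change from line to line. They may depend on $D$ and $x$, but never on $y$, on a radius, or on the order of a moment.

\subsection{Green function and Poisson kernel}

Let $\xi$ be a standard Brownian motion, with law $\Pi_z$ when started at $z$, and let $\tau$ be its exit time from $D$. Its Green function in $D$ is $G(z,w)$, and its Poisson kernel with respect to the surface measure $\sigma$ is $P(z,y)$. The same letters denote the associated operators. Put $\delta(z)=\dist(z,\partial D)$. By \cite{Wid67,Zha86},
\begin{equation}\label{eq:green}
G(z,w)\asymp |z-w|^{2-d}\wedge\frac{\delta(z)\delta(w)}{|z-w|^d},\qquad P(z,y)\asymp\frac{\delta(z)}{|z-y|^d}.
\end{equation}
In particular $G(z,w)\le C\delta(z)|z-w|^{1-d}$. For fixed $y$ we set
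\[
K(z)=P(z,y),\qquad \varphi_r(z)=(|z|\vee r)^{1-d},\qquad \psi_r(z)=\delta(z)(|z|\vee r)^{-d}.
\]
Since $\delta(z)\le|z|$, we have $\psi_r\le\varphi_r$. Also $\psi_r\le CK$, and $K\le C\psi_r$ outside $B_r$.

\begin{lemma}\label{lem:kernels}
Fix $y\in\partial D$ and let $z,w\in D$ and $y'\in\partial D$.
\begin{enumerate}[(a)]
\item For all $R>0$, $G\one_{B_R}\le CR^{d+1}\psi_R$.
\item If $|w|\le|z|/8$ and $|y'|\le|z|/8$, then
\[
G(z,w)=2K(z)\delta(w)\Big(1+O\big(\sqrt{|w|/|z|}\big)\Big),\qquad P(z,y')=K(z)\Big(1+O\big(\sqrt{|y'|/|z|}\big)\Big).
\]
\item We have $\delta(w)=w_d+O(|w|^2)$. If $d=3$, then $K(w)=(w_3+O(|w|^2))/(2\pi|w|^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrate over $w\in B_R$ the bound $C\delta(z)R|z|^{-d}$ if $|z|>2R$, and the bound $C\delta(z)|z-w|^{1-d}$ otherwise.

(b) The function $f=G(z,\cdot)$ is harmonic and at most $C|z|K(z)$ in $D\cap B_{|z|/2}$, and vanishes on $\partial D$. The boundary $C^{1,1/2}$ estimate \cite[Corollary 8.36]{GT01} gives
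\[
|\nabla f(v)-\nabla f(0)|\le CK(z)\sqrt{|v|/|z|},\qquad v\in\overline D\cap B_{|z|/4}.
\]
At $y'$, the gradient of $f$ is $2P(z,y')$ times the inner normal. This proves the second estimate. For the first, integrate $\nabla f$ along the segment joining $w$ to a nearest boundary point.

(c) For some $R_0>0$, the domain $D$ contains the interior of $B(R_0e_d,R_0)$ and avoids $B(-R_0e_d,R_0)$. This gives the first claim. It also bounds $K$ by the Poisson kernels of the first ball and of the exterior of the second. For $d=3$ these are $(w_3\mp|w|^2/(2R_0))/(2\pi|w|^3)$.
\end{proof}

\subsection{The exit measure}

\subsubsection{Moments and hitting probabilities}

We refer to \cite[Chapter V]{LG99a} for the construction of the \textbf{exit measure} $Z=Z^D$. For bounded $g\ge0$ on $\partial D$, the function $u(z)=\N_z[1-e^{-Z(g)}]$ satisfies
\begin{equation}\label{eq:laplace}
u+2G(u^2)=Pg.
\end{equation}
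Expanding in $g$ shows that the functions $a_p(z)=\N_z[Z(g)^p]/p!$ obey
\begin{equation}\label{eq:a}
a_1=Pg,\qquad a_p=2\sum_{k=1}^{p-1}G(a_ka_{p-k})\quad(p\ge2).
\end{equation}
By polarisation this holds for signed $g$ as well. When $g\ge0$, induction on the partial sums gives the following comparison, for $\lambda\ge0$ and non-negative $w$:
\begin{equation}\label{eq:super}
w\ge\lambda a_1+2G(w^2)\quad\Longrightarrow\quad\sum_{p\ge1}\lambda^pa_p\le w.
\end{equation}

Under $\N_z$, let $\ell=\sup_{y\in S}|y-z|$, with $\ell=0$ if $Z=0$. Note that $\ell\ge\delta(z)$ when $Z\ne0$.

\begin{lemma}\label{lem:radius}
For $z\in D$ and $s>0$, we have $\N_z(\ell>s)\le C\delta(z)(s\vee\delta(z))^{-3}$. In particular $\N_z[\ell^2]\le C$.
\end{lemma}

\begin{proof}
The range of the snake contains $S$, and it reaches distance $s$ with $\N_z$-measure $Cs^{-2}$ \cite[Chapter V]{LG99a}. So we may assume that $4\delta(z)\le s\le\diam D$. Take $g=\lambda\one_{B(z,s)^c}$ in \eqref{eq:laplace}. Then $u\le Cs^{-2}$ on $B(z,s/2)$. If $T$ is the exit time of this ball, the strong Markov property gives
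\[
u(z)\le\Pi_z[u(\xi_T);T<\tau]\le Cs^{-2}\,\Pi_z(T<\tau)\le C\delta(z)s^{-3},
\]
where the last step uses the exterior ball condition. Now let $\lambda\to\infty$.
\end{proof}

\subsubsection{The special Markov property}

For small $\epsilon>0$, let $D_\epsilon=\{z\in D:\delta(z)>\epsilon\}$, with exit time $\tau_\epsilon$. The \textbf{special Markov property} \cite{LG95} states that, given $Z^{D_\epsilon}$, the excursions of the snake outside $D_\epsilon$ form a Poisson process with intensity $\int Z^{D_\epsilon}(dz)\N_z$. The measure $Z$ is the sum of the exit measures from $D$ of these excursions, and only finitely many terms are non-zero.

\subsubsection{Spinal decomposition}

Under $\Q_z$, let $\xi$ have law $\Pi_z$ and, given $\xi$, let $(t_i,W_i)$ be the atoms of a Poisson process with intensity $4\,\one_{\{t<\tau\}}dt\,\N_{\xi_t}(dW)$. We call $\xi$ the \textbf{spine}. For an interval $I$ put $Z^*_I=\sum_{t_i\in I}Z(W_i)$, and let $Z^*=Z^*_{[0,\tau]}$. The next formula is the standard description of the Palm measure.

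\begin{proposition}\label{prop:palm}
Let $D'$ be $D$ or $D_\epsilon$, with exit time $\tau'$. For measurable $F\ge0$,
\[
\N_x\Big[\int Z^{D'}(dz)\,F(z,Z)\Big]=\Q_x\big[F(\xi_{\tau'},Z^*_{[0,\tau']})\big].
\]
\end{proposition}

\begin{proof}
It suffices to take $F(z,Z)=f(z)e^{-Z(g)}$ with $f,g$ bounded and non-negative. Let $u$ be as in \eqref{eq:laplace}, extended by $g$ on $\partial D$. By the special Markov property, the left side is $v(x)=\N_x[Z^{D'}(f)e^{-Z^{D'}(u)}]$. Differentiate \eqref{eq:laplace} in $D'$, with data $u+sf$, at $s=0$. This gives $v+4G_{D'}(uv)=P_{D'}f$. Hence $v(x)=\Pi_x[f(\xi_{\tau'})\exp(-4\int_0^{\tau'}u(\xi_t)dt)]$, which is the right side.
\end{proof}

We write $\Q_z^y$ for $\Q_z$ conditioned on $\xi_\tau=y$. The spine is then the Doob transform of Brownian motion by $K$, with Green function $G(z,w)K(w)/K(z)$. Given $\xi$, the moment generating series of $Z^*(g)$ is $\exp(4\sum_k\lambda^k\int_0^\tau a_k(\xi_t)dt)$. By the Markov property of the spine, the functions $b_p(z)=K(z)\Q_z^y[Z^*(g)^p]/p!$ therefore satisfy
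\begin{equation}\label{eq:b}
b_0=K,\qquad b_p=4\sum_{k=1}^pG(a_kb_{p-k})\quad(p\ge1).
\end{equation}

\subsection{From moments to tails}

We will use several times that non-negative sequences satisfying
\begin{equation}\label{eq:catalan}
\alpha_1\le C,\quad \alpha_p\le C\sum_{k=1}^{p-1}\alpha_k\alpha_{p-k},\qquad \beta_0=1,\quad \beta_p\le C\sum_{k=1}^p\alpha_k\beta_{p-k}
\end{equation}
are bounded by $C_1^p$, where $C_1$ depends only on $C$. This follows by comparing $\alpha_p$ with the Catalan numbers. Lower bounds on tails will come from the usual tilting argument, in the following form.

\begin{lemma}\label{lem:tail}
Let $\nu_m$ be measures on $[0,\infty)$ and let $u_m\to\infty$. Suppose that $\int s^p\,\nu_m(ds)=p!\,e^{o(u_m)}$, uniformly over integers $p\in[u_m/2,2u_m]$. Then $\nu_m((u_m,\infty))\ge e^{-(1+o(1))u_m}$.
\end{lemma}

\begin{proof}
We drop the index $m$. Fix $\eta\in(0,1/4)$, let $p=\lfloor e^\eta u\rfloor+1$, and let $\nu^*$ be the probability measure proportional to $s^p\nu(ds)$. For $j=\pm\lfloor\eta p/2\rfloor$, Stirling's formula gives
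\[
\log\int(s/p)^j\,\nu^*(ds)=(p+j)\log(1+j/p)-j+o(u)\le j^2/p+o(u).
\]
By Markov's inequality, $\nu^*(|\log(s/p)|>\eta)\le2e^{-\eta^2p/4+o(u)}\to0$. Since $pe^{-\eta}>u$, we eventually have
\[
\nu((u,\infty))\ge\tfrac12(pe^\eta)^{-p}\int s^p\,\nu(ds)=e^{-(1+\eta)p+o(u)}.
\]
Let $\eta\to0$.
\end{proof}

\section{Moments in dimension three}

In this section $d=3$. We fix $y\in\partial D$ and a small $r>0$, and put $n=\log(1/r)$. For $r\le\rho\le1$ let
\[
\chi_\rho(w)=1\wedge\sqrt{\rho/|w|},\qquad m=1+\log(\rho/r).
\]
Summing Lemma~\ref{lem:kernels}(a) over dyadic radii gives
\begin{equation}\label{eq:shell}
\begin{aligned}
G(\varphi_r^2\chi_\rho)&\le Cm\,\psi_r,&\qquad G(\varphi_r^2)&\le Cn\,\psi_r,\\
G(\varphi_rK\chi_\rho)&\le Cm\,K,& G(\varphi_rK)&\le Cn\,K.
\end{aligned}
\end{equation}
Indeed, a radius $R\ge r$ contributes at most $C\psi_r$, multiplied by $1\wedge\sqrt{\rho/R}$ in the left column. Radii $R<r$ are needed only in the second row, where they contribute at most $C(R/r)^2K$.

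Next, let $g$ be a probability density on $\partial D$ with $g\le M\rho^{-2}\one_{B_\rho}$. Then
\begin{equation}\label{eq:first}
|Pg-K\one_{B_r^c}|\le C_M\,\varphi_r\chi_\rho.
\end{equation}
Outside $B_{8\rho}$ this is Lemma~\ref{lem:kernels}(b). Inside, both terms on the left are at most $C_M\varphi_r$.

We now study the average density $Y_r=Z^*(B_r)/\sigma(B_r)$. Recall that $\sigma(B_r)\sim\pi r^2$. We use the logarithmic coordinate $t(z)=n^{-1}\log^+(|z|/r)$, which lies in $[0,2]$ for small $r$.

\begin{lemma}\label{lem:gamma}
For all $z\in D$ and $p\ge1$,
\[
\Big|\frac1{p!}\,\Q_z^y\Big[\Big(\frac{2\pi Y_r}{n}\Big)^p\Big]-(p+1)\,t(z)^p\Big|\le\frac{C^p}n.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that, for every integer $j\ge0$,
\begin{equation}\label{eq:key}
\frac{4\pi}n\,G\big(K^2t^j\one_{B_r^c}\big)=K\,\frac{t^{j+1}}{j+1}+O\Big(\frac{2^j}n\,\psi_r\Big).
\end{equation}
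Fix $z$. By Lemma~\ref{lem:kernels}(a), the points $w$ with $|w|>r\vee(|z|/8)$ contribute at most $C2^j\psi_r(z)$ to the Green integral. If $|z|\le8r$, then $Kt^{j+1}\le C\psi_r/n$ at $z$, and we are done. Otherwise, for $r<|w|\le|z|/8$, parts (b) and (c) of the same lemma give
\[
G(z,w)K(w)^2\one_D(w)=K(z)\Big(\frac{w_3^3}{2\pi^2|w|^6}\one_\HH(w)+O\big(|w|^{-3}\sqrt{|w|/|z|}\big)\Big).
\]
Here we used that $|w_3|\le C|w|^2$ on the symmetric difference of $D$ and $\HH$, and that $|w|\le C\sqrt{|w|/|z|}$. The error term has integral $O(K(z))$. The integral of $w_3^3$ over the unit hemisphere is $\pi/2$, so the main term contributes
\[
\frac{K(z)}{4\pi}\int_r^{|z|/8}\Big(\frac{\log(s/r)}n\Big)^j\,\frac{ds}s=\frac{nK(z)}{4\pi}\Big(\frac{t(z)^{j+1}}{j+1}+O\Big(\frac{2^j}n\Big)\Big).
\]
This proves \eqref{eq:key}.

\textbf{Step 2.} Take $g=\one_{B_r}/\sigma(B_r)$ in \eqref{eq:a} and \eqref{eq:b}. Set $\tilde a_p=(2\pi/n)^{p-1}a_p$ and $\tilde b_p=(2\pi/n)^pb_p$, so that
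\[
\tilde a_p=\frac{4\pi}n\sum_{k=1}^{p-1}G(\tilde a_k\tilde a_{p-k}),\qquad\tilde b_p=\frac{8\pi}n\sum_{k=1}^pG(\tilde a_k\tilde b_{p-k}).
\]
If the error in \eqref{eq:key} is dropped, these recursions are solved by
\[
\bar a_p=Kt^{p-1}\one_{B_r^c},\qquad\bar b_p=(p+1)Kt^p.
\]
Put $E=\chi_r+1/n$. Let $\alpha_p\ge2^p$ and $\beta_p\ge4^p$ be the least numbers such that
\[
|\tilde a_p-\bar a_p|\le\alpha_p\varphi_rE,\qquad|\tilde b_p-\bar b_p|\le\beta_pK/n.
\]
Then $\beta_0=1$, and $\alpha_1\le C$ by \eqref{eq:first}. Since $\bar a_p\le C2^p\varphi_r$ and $\bar b_p\le4^pK$, we have
\begin{align*}
|\tilde a_k\tilde a_{p-k}-\bar a_k\bar a_{p-k}|&\le C\alpha_k\alpha_{p-k}\,\varphi_r^2E,\\
|\tilde a_k\tilde b_{p-k}-\bar a_k\bar b_{p-k}|&\le C\alpha_k\beta_{p-k}\,\varphi_rKE.
\end{align*}
By \eqref{eq:shell}, $G(\varphi_r^2E)\le C\psi_r$ and $G(\varphi_rKE)\le CK$. Together with \eqref{eq:key} and the bound $\psi_r/n\le\varphi_rE$, this shows that $(\alpha_p)$ and $(\beta_p)$ satisfy \eqref{eq:catalan}. Hence $\beta_p\le C^p$, as claimed.
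\end{proof}

The second estimate says that average densities at nearby scales differ by much less than their common order $n$.

\begin{lemma}\label{lem:increment}
For $i=1,2$, let $g_i$ be a probability density on $\partial D$ with $g_i\le M\rho_i^{-2}\one_{B_{\rho_i}}$, where $\rho_i\in[r,\rho]$. For all $z\in D$ and even $p\ge2$,
\[
\Q_z^y\big[(Z^*(g_1)-Z^*(g_2))^p\big]^{1/p}\le C_M\,p\sqrt{nm}.
\]
\end{lemma}

\begin{proof}
Take $g=g_1-g_2$ and $E=\chi_\rho+\sqrt{m/n}$. By \eqref{eq:first}, $|a_1|\le C_M\varphi_rE$. By \eqref{eq:shell},
\[
G(\varphi_r^2E^2)\le Cm\,\psi_r\le C\sqrt{nm}\,\varphi_rE,\qquad G(\varphi_rKE)\le C\sqrt{nm}\,K.
\]
It follows from \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:catalan} that $|a_p|\le C_M^p(nm)^{(p-1)/2}\varphi_rE$ and $|b_p|\le C_M^p(nm)^{p/2}K$.
\end{proof}

\section{Moments in higher dimensions}

In this section $d\ge4$, except in the definition \eqref{eq:patch}. We write $\varphi=\varphi_1$ and $J=B(2e_d,1/2)$. The estimates \eqref{eq:green} hold in $\HH$, and hold with unchanged constants in every dilate of $D$. In each of these domains, with $\psi_1$ defined from its own boundary distance, Lemma~\ref{lem:kernels}(a) yields
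\begin{equation}\label{eq:far}
G(\varphi^2)\le C\psi_1,\qquad G(\varphi^2\one_{B_L^c})\le CL^{3-d}\psi_1\quad(L\ge1).
\end{equation}
Moreover, in any domain containing $B(2e_d,1)$ and for any $g\ge0$, the recursion \eqref{eq:a} gives
\begin{equation}\label{eq:supermult}
\inf_Ja_{p+q}\ge c_0\,\inf_Ja_p\,\inf_Ja_q,
\end{equation}
where $c_0>0$ depends only on $d$.

\subsection{The half-space}

Let $V\subset\R^{d-1}$ be a bounded Borel set of positive measure. Define $a_p^V$ by \eqref{eq:a} in $\HH$ with $g=\one_V$, and set
\[
u_\lambda^V=\sum_{p\ge1}\lambda^pa_p^V,\qquad\lambda(V)=\sup\{\lambda\ge0:u_\lambda^V\not\equiv\infty\}.
\]
By \eqref{eq:super}, $u_\lambda^V$ is the least non-negative solution of $u=\lambda P_\HH\one_V+2G_\HH(u^2)$. For $V=\BB$ this is the integral form of \eqref{eq:extremal}.

\begin{lemma}\label{lem:half}
\begin{enumerate}[(a)]
\item We have $0<\lambda(V)<\infty$, and $(\inf_Ja_p^V)^{1/p}\to1/\lambda(V)$.
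\item If $\lambda<\lambda(V)$, then $u_\lambda^V\le C_{\lambda,V}\,\varphi$. In particular $\lambda(\BB)=\lambda_d$.
\item We have $\lambda(V)\ge4\lambda_d/(\diam V)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $a_1^V\le C_V\varphi$, \eqref{eq:far} and \eqref{eq:catalan} give $a_p^V\le C_V^p\varphi$. By \eqref{eq:supermult} and Fekete's lemma, $(\inf_Ja_p^V)^{1/p}$ has a limit in $(0,\infty)$. For non-negative superharmonic functions on $\HH$, the mean value inequality shows that the infimum on $J$ is comparable to the integral on $J$. Thus $u_\lambda^V\not\equiv\infty$ if and only if $\int_Ju_\lambda^V<\infty$, if and only if $\sum_p\lambda^p\inf_Ja_p^V<\infty$.

(b) We use a concave change of unknown, as in \cite{BCMR96,BC98}. Take $0<\lambda<\mu<\lambda(V)$, and put $u=u_\mu^V$, $f=P_\HH\one_V$ and $\kappa=1/\lambda-1/\mu$. The function
\[
F(s,t)=(1/s+\kappa/t)^{-1}
\]
is concave on $(0,\infty)^2$, with $\partial_sF=F^2/s^2$ and $F(\mu t,t)=\lambda t$. As $u\ge\mu f$, the function $w=F(u,f)$ satisfies $\lambda f\le w\le f/\kappa$.

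Start $\xi$ at a point where $u$ is finite, and stop it on leaving $\HH$. Then $f(\xi_t)$ and $u(\xi_t)+2\int_0^tu(\xi_s)^2ds$ are martingales of the Brownian filtration, and so have continuous versions. By It\^o's formula and concavity, $w(\xi_t)+2\int_0^tw(\xi_s)^2ds$ is a non-negative local supermartingale before the exit time. Optional stopping and $w\ge\lambda f$ give $w\ge\lambda f+2G_\HH(w^2)$ almost everywhere. By \eqref{eq:super}, $u_\lambda^V\le f/\kappa$ almost everywhere, and hence everywhere by lower semicontinuity. Finally $f\le C_V\varphi$.

(c) Unfolding \eqref{eq:a} writes $\int_Ja_p^V$ as a sum of integrals indexed by binary trees. Fix the last coordinates of all the integration variables. The kernels $G_\HH$ and $P_\HH$ are then symmetric decreasing functions of horizontal differences, and the section of $J$ is a centred ball. The inequality of Brascamp, Lieb and Luttinger \cite{BLL74} states that an integral of a product of non-negative functions of linear combinations of vector variables does not decrease when each function is replaced by its symmetric decreasing rearrangement. Hence $\int_Ja_p^V\le\int_Ja_p^{V^*}$, where $V^*$ is the centred ball with the volume of $V$. By the isodiametric inequality, $V^*$ has radius at most $(\diam V)/2$. We conclude with the scaling relation $\lambda(s\BB)=s^{-2}\lambda_d$.
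\end{proof}

\subsection{Curved boundaries}

In any dimension $d\ge3$, let $V\subset4\BB$ be compact with non-empty interior. In the coordinates at $y$, define the \textbf{patch}
\begin{equation}\label{eq:patch}
V_{y,r}=\{z\in\partial D\cap B_{5r}:(z_1,\dots,z_{d-1})\in rV\}.
\end{equation}

\begin{lemma}\label{lem:curved}
The following bounds hold for all $y\in\partial D$, $p\ge1$ and $r<r_0$. The constants $r_0,c,C$ may depend on $\lambda$ and $V$.
\begin{enumerate}[(a)]
\item If $0<\lambda<4\lambda_d/(\diam V)^2$, then $\N_z[Z(V_{y,r})^p]\le C\,p!\,\lambda^{-p}r^{2p-2}\varphi(z/r)$ for $z\in D$.
\item If $\lambda>\lambda_d$, then $\N_z[Z(B_r)^p]\ge c\,p!\,\lambda^{-p}r^{2p-2}$ for $z\in rJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the dilated domain $\Omega=r^{-1}D$, to which $G$, $\delta$ and $a_p$ now refer. Scaling accounts for the factor $r^{2p-2}$.

(a) Let $g$ be the indicator of the dilated patch, so that $a_1\le C\varphi$. By \eqref{eq:super}, it is enough to find $w\le C\varphi$ with $w\ge\lambda a_1+2G(w^2)$.

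By Lemma~\ref{lem:half}(c) we can choose a bounded open set $V'\supset V$ and numbers $\lambda<\lambda'<\lambda''<\lambda(V')$. Choose $\epsilon\in(0,1)$ such that $\lambda'P_\HH\one_{V'}\ge\lambda$ on $V\times(0,2\epsilon]$. For $z_d>-\epsilon$ set
\[
f(z)=P_\HH\one_{V'}(z+\epsilon e_d),\qquad u(z)=u^{V'}_{\lambda''}(z+\epsilon e_d).
\]
Then $u\le C\varphi$ by Lemma~\ref{lem:half}(b), and $f(z)\ge c(z_d+\epsilon)(1\vee|z|)^{-d}$. Let $L'>L>5$ be fixed. For small $r$, uniformly in $y$, the boundary of $\Omega$ in $B_{2L'}$ is a graph lying within $\epsilon/2$ of $\partial\HH$. In particular,
\begin{equation}\label{eq:slack}
f\ge c\,\psi_1\quad\text{and}\quad f\ge c\,\epsilon L^{-d}\qquad\text{on }\Omega\cap B_L.
\end{equation}

By \eqref{eq:far}, the function $v=\lambda a_1+2G(u^2\one_{B_L})$ is at most $C_0\varphi$, with $C_0$ independent of $L$, $L'$ and $r$. Define
\[
w=u\one_{B_L}+(C_0+1)\varphi\one_{B_L^c}.
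\]
Then $\lambda a_1+2G(w^2)\le v+CL^{3-d}\psi_1$. Outside $B_L$ this is at most $w$, provided that $L$ is large.

For $z\in\Omega\cap B_L$, stop Brownian motion at its exit time $T$ from $\Omega\cap B_{L'}$. On $\partial\Omega\cap B_{L'}$ the boundary value of $v$ is $\lambda g\le\lambda'f$, and on $\partial B_{L'}$ we have $v\le C_0(L')^{1-d}$. The integral equation for $u$ gives $2\Pi_z[\int_0^Tu(\xi_t)^2dt]\le u(z)-\lambda''f(z)$. Therefore, on $\Omega\cap B_L$,
\[
\lambda a_1+2G(w^2)\le u-(\lambda''-\lambda')f+C_0(L')^{1-d}+CL^{3-d}\psi_1.
\]
By \eqref{eq:slack}, the right side is at most $u=w$ if we choose first $L$ and then $L'$ large enough.

(b) Now let $g=\one_{B_1}$. As $r\to0$, $a_1$ converges to $a_1^\BB$ locally uniformly in $\HH$. Also $G$ is bounded below by the Green functions of inner tangent balls, which increase to $G_\HH$. Both statements are uniform in $y$. Fatou's lemma and induction show that, for every fixed $q$,
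\[
\liminf_{r\to0}\ \inf_{y}\ \inf_Ja_q\ge\inf_Ja_q^\BB.
\]
By Lemma~\ref{lem:half}(a), we can fix $q$ with $c_0\inf_Ja_q^\BB>\lambda^{-q}$. For small $r$ we then have $c_0\inf_Ja_q\ge\lambda^{-q}$ and $\inf_Ja_1\ge c$. Iterating \eqref{eq:supermult} in $\Omega$ gives $\inf_Ja_p\ge c\lambda^{-p}$ for all $p$.
\end{proof}

\section{Upper densities at typical points}

From now on $d\ge3$ is arbitrary. To get the exact constant in the Hausdorff measure we must control all small sets containing a typical point, and not only centred balls.

\begin{proposition}\label{prop:upper}
$\N_x$-almost everywhere, for $Z$-almost every $y$,
\[
\limsup_{U\ni y,\ \diam U\to0}\frac{Z(U)}{h(\diam U)}\le c_d,
\]
where $U$ ranges over closed subsets of $\partial D$ of positive diameter.
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1)$. Let $\mathcal V$ be the finite family of non-empty unions of those closed cubes of a grid of mesh $\epsilon/(6\sqrt d)$ in $\R^{d-1}$ that meet $2\BB$. If $y'\in\partial D$, $U\subset\partial D\cap B(y',2r)$ and $r/e<\diam U\le r$, then there is $V\in\mathcal V$ with
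\begin{equation}\label{eq:net}
U\subset V_{y',r},\qquad r\diam V\le(1+\epsilon)\diam U.
\end{equation}
For such sets $h(\diam U)\sim(\diam U/r)^2h(r)$, uniformly as $r\to0$. We will take $r=e^{-j}$ with $j$ an integer.

\textbf{The case $d\ge4$.} Choose an $r$-net $(y_i)$ of $\partial D$ with at most $Cr^{1-d}$ points. For $V\in\mathcal V$ let $1/\lambda=(1+\epsilon)c_d(\diam V)^2$ and $u=(1+\epsilon)\log j$. Call $V_{y_i,r}$ heavy if $Z(V_{y_i,r})>ur^2/\lambda$. With $p=\lfloor u\rfloor$, Lemma~\ref{lem:curved}(a) gives
\[
\N_x\big[Z(V_{y_i,r});\,V_{y_i,r}\text{ is heavy}\big]\le Cr^{d-1}\frac{(p+1)!}{u^p}\le Cr^{d-1}u^2e^{-u}.
\]
This is summable over $V$, $i$ and $j$. So $Z$-almost every $y$ lies in finitely many heavy patches. By \eqref{eq:net}, the upper limit at such a point is at most $(1+\epsilon)^4c_d$.

\textbf{The case $d=3$.} By Proposition~\ref{prop:palm}, we may fix $y$ and study $Z^*$ under $\Q_x^y$. Write $Y(j)=Y_{e^{-j}}$. Fix $\theta\in(1,2)$ and let $n_k=\lfloor\theta^k\rfloor$. Apply Lemma~\ref{lem:gamma} with $n=n_k$, $u=(1+\epsilon)\log k$ and $p=\lfloor u\rfloor$. Since $t(x)=1+O(1/n_k)$ and $C^p/n_k\to0$, we get
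\[
\Q_x^y\big(2\pi Y(n_k)>un_k\big)\le C\frac{(p+1)!}{u^p}\le Cu^2e^{-u},
\]
which is summable in $k$.

For $n_k\le i<j\le n_{k+1}$ and even $p\ge4$, Lemma~\ref{lem:increment} gives $\|Y(j)-Y(i)\|_p\le Cp\sqrt{n_{k+1}(j-i)}$. Dyadic chaining yields, for large $k$,
\[
\Big\|\max_{n_k\le j\le n_{k+1}}|Y(j)-Y(n_k)|\Big\|_p\le Cp\sqrt{n_{k+1}(n_{k+1}-n_k)}\sum_{l\ge0}2^{l/p-l/2}\le Cp\,n_k\sqrt{\theta-1}.
\]
Take $p=2\lceil\log k\rceil$. The maximum exceeds $e$ times this bound with probability at most $k^{-2}$. Apply the Borel--Cantelli lemma, and let $\theta\downarrow1$ and $\epsilon\downarrow0$. Almost surely,
\begin{equation}\label{eq:lil}
\limsup_{j\to\infty}\frac{Y(j)}{j\log\log j}\le\frac1{2\pi}.
\end{equation}

Now fix $V\in\mathcal V$. Lemma~\ref{lem:increment} with $p=8$ and the Borel--Cantelli lemma show that, for all large $j$,
\[
\big|Z^*(V_{y,r})/\sigma(V_{y,r})-Y(j)\big|\le j^{3/4}.
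\]
By the isodiametric inequality, $\sigma(V_{y,r})\le(1+o(1))\frac\pi4(r\diam V)^2$. Hence \eqref{eq:lil} gives
\[
\limsup_{j\to\infty}\frac{Z^*(V_{y,r})}{h(r)}\le\frac18(\diam V)^2.
\]
We conclude by \eqref{eq:net} with $y'=y$.
\end{proof}

\section{Thin points of the support}

It remains to show that the points of $S$ with too small an upper density are negligible for $\Haus$, and not only for $Z$. We start with an estimate along the spine. Given a sequence $r_k\downarrow0$ and the endpoint $y=\xi_\tau$, let $T_k$ be the hitting time of $B(y,r_k)$ by the spine, and set
\[
X_k=Z^*_{[T_{k-1},T_k]}(B(y,r_k)),\qquad M_k=\max_{k<j\le2k}\frac{X_j}{h(r_j)}.
\]

\begin{lemma}\label{lem:blocks}
Let $0<\beta<4c_d$. There are $\eta>0$ and a sequence $r_k\downarrow0$ with $r_{k+1}\le r_k/4$ such that, for all large $k$ and all $y\in\partial D$,
\[
\Q_x^y(M_k\le\beta)\le e^{-k^\eta},\qquad\Q_x^y(M_k\le1/k)\le\big(\log(1/r_{2k})\big)^{-3}.
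\]
\end{lemma}

\begin{proof}
Let $\mathcal F_k$ be generated by the spine up to $T_k$ and the snakes attached before $T_k$. Given $\mathcal F_{k-1}$, what follows has law $\Q_z^y$, where $|z|=r_{k-1}$. We claim that there is $\gamma<1$ such that
\begin{equation}\label{eq:success}
\Q_x^y\big(X_k>\beta h(r_k)\mid\mathcal F_{k-1}\big)\ge k^{-\gamma}
\end{equation}
for all large $k$. The first bound then follows by successive conditioning, with any $\eta<1-\gamma$. Write $r=r_k$. All estimates below are uniform in $y$ and $z$.

\textbf{The case $d\ge4$.} Take $r_k=4^{-k}$, so that $h(r)\sim r^2\log k$. For $w\in rJ$, consider the distribution of $\lambda_dZ(B_r)/r^2$ under $r^2\N_w$. By Lemma~\ref{lem:curved} with $V=\BB$, it satisfies the hypothesis of Lemma~\ref{lem:tail}. Hence
\[
r^2\,\N_w\big(Z(B_r)>\beta h(r)\big)\ge k^{-\beta\lambda_d+o(1)}.
\]
Start Brownian motion at $z$, where $|z|=4r$. By the interior ball condition and a Harnack chain, it reaches $B(2re_d,r/4)$ before leaving $D\setminus B_r$ with probability at least $c\delta(z)/r$. It then stays in $rJ$ for a time $r^2$ with probability at least $c$. On this event the density of the Doob transform is at least $cr/\delta(z)$, by \eqref{eq:green}. So, with conditional probability at least $c$, the spine spends a time $r^2$ in $rJ$ during $[T_{k-1},T_k]$. One snake attached there suffices for the event in \eqref{eq:success}. As $\beta\lambda_d<1$, the claim follows. In this case the second bound is a consequence of the first.

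\textbf{The case $d=3$.} Choose $A\ge4$ such that $t_0=1-1/A>2\beta$, and take $r_k=\exp(-A^k)$. In the notation of Lemma~\ref{lem:gamma}, we have $n=A^k$, $t(z)=t_0$ and $h(r)\sim r^2n\log k$. Under $\Q_z^y$, the variable $\Gamma=2\pi Y_r/(nt_0)$ satisfies
\[
\Q_z^y[\Gamma^p]=(p+1)!\,(1+o(1))\qquad\text{uniformly for }1\le p\le\sqrt k.
\]
The part of $\Gamma$ that comes from snakes attached after $T_k$ has mean $O(1/n)$. This is Lemma~\ref{lem:gamma} with $p=1$, at a point where $t=0$. So, outside an event of probability $O(n^{-1/2})$,
\[
X_k\ge\frac{nt_0\,\sigma(B_r)}{2\pi}\big(\Gamma-n^{-1/2}\big).
\]
Lemma~\ref{lem:tail}, applied at a level $(2\beta/t_0+o(1))\log k$, now gives \eqref{eq:success}.

By the method of moments, $\Gamma$ converges in law to a Gamma variable of shape $2$, which has no atom at $0$. Hence, for large $k$ and all $k<j\le2k$, the conditional probability of $\{X_j\le h(r_j)/k\}$ given $\mathcal F_{j-1}$ is at most $A^{-6}$. Multiplying these bounds gives $A^{-6k}=(\log(1/r_{2k}))^{-3}$.
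\end{proof}

The two bounds serve two different covers. The first handles points near which some ball has moderate mass. The second handles the remaining points, and is small enough to absorb the logarithms in $h$.

\begin{proposition}\label{prop:lower}
$\N_x$-almost everywhere, for $\Haus$-almost every $y\in S$,
\[
\limsup_{r\to0}\frac{Z(B(y,r))}{h(r)}\ge4c_d.
\]
\end{proposition}

\begin{proof}
It is enough to show that, for each $\beta_0<4c_d$ and each small $r_*>0$, the set
\[
F=\{y\in S:Z(B(y,r))\le\beta_0h(r)\text{ for all }r\le r_*\}
\]
is $\Haus$-null. Take $\beta\in(\beta_0,4c_d)$ and let $(r_k)$ be given by Lemma~\ref{lem:blocks}. For a large multiple $k$ of $4$, set
\[
F_k=\{y\in S:Z(B(y,2r_j))\le h(r_j)/k\text{ for all }k<j\le2k\}.
\]

\textbf{Step 1: covering $F\setminus F_k$.} Each $y\in F\setminus F_k$ is the centre of a ball $B(y,2r_j)$, with $k<j\le2k$, of mass greater than $h(r_j)/k$. Choose a disjoint subfamily whose fivefold enlargements cover $F\setminus F_k$. Let $y'$ lie in one of the chosen balls. For $k/4<i\le k/2$ and $k$ large,
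\[
Z(B(y',r_i))\le\beta_0h(r_i+2r_k)\le\beta h(r_i),
\]
because $r_k/r_{k/2}\to0$. Let $E_k$ be the set of all $y'\in\partial D$ such that $Z(B(y',r_i))\le\beta h(r_i)$ for every such $i$. The sum of $h(\diam\,\cdot)$ over our cover is at most $CkZ(E_k)$. By Proposition~\ref{prop:palm} and Lemma~\ref{lem:blocks},
\[
k\,\N_x[Z(E_k)]\le k\sup_y\Q_x^y(M_{k/4}\le\beta)\longrightarrow0.
\]

\textbf{Step 2: covering $F_k$.} Put $R=r_{2k}/2$ and $\epsilon=R^4$. Consider the finitely many excursions outside $D_\epsilon$ with non-zero exit measure. Denote their starting points, exit measures, supports and radii by $z_i$, $Z_i$, $S_i$ and $\ell_i$. Then $S=\bigcup_iS_i$, $\diam S_i\le2\ell_i$ and $\ell_i\ge\epsilon$. By Lemma~\ref{lem:radius} and the special Markov property, the $\N_x$-measure of the event that some $\ell_i$ exceeds $R$ is at most $C\epsilon R^{-3}=CR$. This is summable in $k$, so the event occurs for finitely many $k$ only.

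Call a pair $(z,\mu)$, consisting of a point and a measure, thin if $\mu(B(z,3r_j/2))\le h(r_j)/k$ for all $k<j\le2k$. If $\ell_i\le R$ and $S_i$ meets $F_k$, then $(z_i,Z-Z_i)$ is thin. So, for large $k$, the sets $S_i$ that meet $F_k$ form a cover whose sum is at most
\[
\Sigma_k=\sum_ih(2\ell_i)\one_{\{\ell_i\le R\}}\one_{\{(z_i,Z-Z_i)\text{ is thin}\}}.
\]
For $\epsilon\le\ell\le R$ we have $h(2\ell)\le C\ell^2\log^2(1/R)$. The special Markov property, the Mecke formula for Poisson processes, Lemma~\ref{lem:radius} and Proposition~\ref{prop:palm} give
\[
\N_x[\Sigma_k]\le C\log^2(1/R)\;\Q_x\big((\xi_{\tau_\epsilon},Z^*_{[0,\tau_\epsilon]})\text{ is thin}\big).
\]
By \eqref{eq:green}, $|\xi_\tau-\xi_{\tau_\epsilon}|\le R$ outside an event of probability $C\epsilon/R=CR^3$. When this inequality holds, we have $T_{2k}\le\tau_\epsilon$ and $B(\xi_\tau,r_j)\subset B(\xi_{\tau_\epsilon},3r_j/2)$ for $j\le2k$. Thinness then implies $M_k\le1/k$. By Lemma~\ref{lem:blocks},
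\[
\N_x[\Sigma_k]\le C\log^2(1/R)\Big(R^3+\big(\log(1/r_{2k})\big)^{-3}\Big)\longrightarrow0.
\]

Along a subsequence, $kZ(E_k)+\Sigma_k\to0$ almost everywhere. Hence $\Haus(F)=0$.
\end{proof}

The two propositions give the main results by the density argument of Rogers and Taylor \cite{RT61}. We write it out in order to keep track of the constant.

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:high}]
Lemma~\ref{lem:half} shows that $0<\lambda_d<\infty$ for $d\ge4$. Fix a realisation for which Propositions~\ref{prop:upper} and~\ref{prop:lower} hold and $Z$ is finite. Let $A\subset S$ be a Borel set and let $0<\epsilon<c_d$.

Let $A_m$ be the set of $y\in A$ such that $Z(U)\le(c_d+\epsilon)h(\diam U)$ for all closed $U\ni y$ of diameter at most $1/m$. Applying this inequality to the members of a cover shows that $A_m$ has outer $Z$-measure at most $(c_d+\epsilon)\Haus(A)$. By Proposition~\ref{prop:upper}, the sets $A_m$ increase to $A$ up to a $Z$-null set. Thus $Z(A)\le c_d\Haus(A)$.

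For the converse, let $A'$ be the set of points of $A$ where the conclusion of Proposition~\ref{prop:lower} holds, and let $O\supset A$ be open. Since $h(2r)\sim4h(r)$, each point of $A'$ is the centre of arbitrarily small balls $B\subset O$ with $Z(B)\ge(c_d-\epsilon)h(\diam B)$. Vitali's covering lemma provides disjoint balls $B^{(1)},B^{(2)},\dots$ of this kind, as small as we wish, such that for every $m$
\[
A'\subset\bigcup_{i\le m}B^{(i)}\cup\bigcup_{i>m}5B^{(i)}.
\]
We have $\sum_ih(\diam B^{(i)})\le Z(O)/(c_d-\epsilon)<\infty$. As $h$ is doubling, the contribution of the enlarged balls vanishes as $m\to\infty$. Therefore $\Haus(A)=\Haus(A')\le Z(O)/(c_d-\epsilon)$. Outer regularity of $Z$ gives $c_d\Haus(A)\le Z(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sbm}]
Let $\mu$ be the initial measure. Then $X^D=\sum_iZ_i$, where the $Z_i$ are the exit measures of a Poisson family of snakes with intensity $\int\mu(dx)\N_x$. By Lemma~\ref{lem:radius}, finitely many of them are non-zero. So $\supp X^D$ is the union of their supports $S_i$, and $Z_i=c_d\Haus(\,\cdot\cap S_i)$.

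Since $\Haus(S_j)<\infty$ and $h(r)/r^{d-1}\to\infty$, we have $\sigma(S_j)=0$. The mean of $Z$ under $\N_x$ is absolutely continuous with respect to $\sigma$. The Mecke formula therefore gives $Z_i(S_j)=0$ for $i\ne j$, that is, $\Haus(S_i\cap S_j)=0$. Summing over $i$ completes the proof.
\end{proof}

\section*{Table of notation}

\subsection*{Domains and kernels}
\begin{longtable}{p{3cm}p{11.5cm}}
$\delta$, $\sigma$ & distance to $\partial D$, surface measure on $\partial D$\\
$G$, $P$, $K$ & Green function, Poisson kernel, and $K=P(\cdot,y)$\\
$\varphi_r$, $\psi_r$ & $(|z|\vee r)^{1-d}$ and $\delta(z)(|z|\vee r)^{-d}$, in coordinates centred at $y$\\
$\HH$, $\BB$, $J$ & upper half-space, unit ball of $\partial\HH$, the ball $B(2e_d,1/2)$\\
$V_{y,r}$ & boundary patch of shape $V$ and size $r$ at $y$\\
$\lambda(V)$, $\lambda_d$ & extremal parameters for the data $\one_V$ and $\one_\BB$\\
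\end{longtable}

\subsection*{Random measures}
\begin{longtable}{p{3cm}p{11.5cm}}
$\N_z$ & excursion measure of the Brownian snake\\
$Z$, $S$, $\ell$ & exit measure, its support, and the radius of $S$ about the starting point\\
$\Q_z$, $\Q_z^y$ & law of the spine with its attached snakes, and the same given $\xi_\tau=y$\\
$Z^*_I$, $Y_r$ & exit measure of the snakes attached during $I$, and $Z^*(B_r)/\sigma(B_r)$\\
$a_p$, $b_p$ & normalised moments under $\N_z$ and $\Q_z^y$\\
$h$, $c_d$ & the gauge and the constant in $Z=c_d\Haus(\,\cdot\cap S)$\\
\end{longtable}

\end{document}
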